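# A short proof of the minimax rates for sparse Pauli tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Kim, Wang, Yuan and Zhou found the minimax rates, in spectral and Frobenius norm, for estimating a quantum state that is sparse in the Pauli basis. We give a short proof. Both upper bounds follow from one pointwise inequality and one tail integral. Both lower bounds follow from one product prior and the Cauchy–Schwarz inequality. The upper bounds are obtained under weaker hypotheses than the original ones. The lower bounds, as originally printed, omit a hypothesis that is needed because states are positive semidefinite. We supply such a hypothesis. An appendix shows that both bounds are false without it, and that it is necessary up to logarithmic factors.

## 1. The theorem

### Setting

Let $d=2^b\ge 2$, and let $B_1=I,B_2,\dots,B_{d^2}$ be the $d\times d$ Pauli matrices. They are Hermitian, with $B_j^2=I$ and $\operatorname{tr}(B_iB_j)=0$ for $i\ne j$. A *state* is a positive semidefinite matrix of trace one. Every state has an expansion
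$$\rho=\frac1d\Big(I+\sum_{j\ge2}\beta_jB_j\Big),\qquad \beta_j=\operatorname{tr}(\rho B_j)\in[-1,1].$$
Measuring $B_j$ gives a random sign with mean $\beta_j$. For each $j\ge2$ we observe the average $N_j$ of $n$ such signs. All the signs are independent.

Write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|_p$ for the $\ell_p$ norm of a vector. If $\hat\rho$ has coefficients $\hat\beta_j$ in place of $\beta_j$, the triangle inequality and orthogonality give
$$\|\hat\rho-\rho\|\le\frac{|\hat\beta-\beta|_1}{d},\qquad \|\hat\rho-\rho\|_F^2=\frac{|\hat\beta-\beta|_2^2}{d}.\tag{1}$$

Fix $0\le q<1$ and a sparsity radius $\pi=\pi_n(d)$. Let $\Theta$ be the set of states with $\sum_{j\ge2}|\beta_j|^q\le\pi$, where $0^0=0$. Put
$$L=\log d,\qquad \lambda=\sqrt{L/n},\qquad K=\pi\lambda^{-q}.$$
Thus $K$ is the number of coefficients of size $\lambda$ that the sparsity constraint allows. The two rates are
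$$r_{\rm op}=\frac{\pi^2}{d^2}\Big(\frac{\log d}{n}\Big)^{1-q}=\frac{K^2\lambda^2}{d^2},\qquad r_F=\frac{\pi}{d}\Big(\frac{\log d}{n}\Big)^{1-q/2}=\frac{K\lambda^2}{d}.$$
Let $R_{\rm op}=\inf_{\check\rho}\sup_{\rho\in\Theta}E\|\check\rho-\rho\|^2$, where the infimum is over all estimators. Define $R_F$ in the same way with the Frobenius norm.

The *thresholding estimator* $\hat\rho$ uses the threshold $t=\hbar\sqrt{4\log d/n}=2\hbar\lambda$, where $\hbar>1$. Its coefficients are given by the hard or the soft rule:
$$\hat\beta_j=N_j1\{|N_j|\ge t\}\qquad\text{or}\qquad\hat\beta_j=\operatorname{sign}(N_j)(|N_j|-t)_+ .$$

As in [1], we take $K\ge1$. In that paper $\pi$ is a growing function and $\lambda\le1$, and the proof of its Theorem 2 uses $K\ge1$ explicitly.

**Theorem.**

**(a)** For every $\hbar>1$ there is a constant $C_\hbar$ such that, for all $n$ and $d$ and for both rules,
$$\sup_{\Theta}E\|\hat\rho-\rho\|^2\le C_\hbar\, r_{\rm op},\qquad \sup_\Theta E\|\hat\rho-\rho\|_F^2\le C_\hbar\, r_F .$$

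For the lower bounds, let $A\ge1$ be any constant and suppose that
$$K^2\lambda^2\le A\qquad\text{or}\qquad K\lambda^2L\le A.\tag{P}$$

**(b)** If $K\le Ad^{v}$ with $0<v<1/2$, then $R_{\rm op}\ge c\,r_{\rm op}$.

**(c)** If $K\le Ad^{v}$ with $0<v<2$, then $R_F\ge c\,r_F$.

The constant $c>0$ depends only on $A$ and $v$.

### Relation to the original statement

Parts (a), (b) and (c) correspond to Theorems 1, 2 and 3 of Cai, Kim, Wang, Yuan and Zhou [1].

Part (a) contains their Theorem 1 and removes its assumption $n^{c_0}\le d\le e^{n^{c_1}}$. It also covers the whole stated range $\hbar>1$. The proof in [1] needs the cutoff $a_1\approx1-2/\hbar$ to be positive, so as written it covers only $\hbar>2$.

The size condition in (b) is theirs. The size condition in (c) follows from theirs, which is $\pi\le\aleph'd^vn^{-q}$.

**Condition (P) is not in [1], but the lower bounds printed there are false without an additional hypothesis.** For example, take $q=0$, $n=d^{1/2}$ and $\pi=d^{3/2}$. The printed size condition holds and $r_F=\log d$, yet any two states have squared Frobenius distance at most $2$. The appendix shows that both lower bounds can fail even when $\pi=\log d$ and all the hypotheses of [1] hold.

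The reason is that [1] does not verify that its test matrices are positive semidefinite. Its spectral argument uses all the matrices $d^{-1}(I+a\sum_{j\in S}B_j)$, where $a\asymp\lambda$ and $S$ is a set of $\lfloor K\rfloor$ non-identity diagonal Pauli matrices. Half of the diagonal Pauli matrices have last diagonal entry $-1$, so these test matrices are all states only if $a\lfloor K\rfloor\le1$. This is the first alternative in (P). The second alternative extends the result beyond the range in which that construction is valid.

### Previous proofs, and what is new

I know of no proof of these results other than [1]. Related work such as [2] treats low-rank states instead. The lower bounds in [1] follow the usual methods for sparse vectors; compare the packing and Fano argument in [3]. The table shows what the present proof replaces.

| Part | Proof in [1] | Proof here |
|---|---|---|
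| Upper bounds | Four lemmas, with first and second moments each split into four sums using two tuned cutoffs | One pointwise inequality and one tail integral |
| Spectral lower bound | Le Cam's lemma and a hypergeometric sum over overlaps | A second moment that factorizes |
| Frobenius lower bound | A second construction, using a Gilbert–Varshamov packing, Kullback–Leibler estimates and a Fano-type bound | The same construction and the inequality $\max_j x_j\le(\sum_j x_j^2)^{1/2}$ |

The ingredients have a history. Pointwise inequalities for thresholding go back to Delyon and Juditsky [4]; see also [5]. The prior with one spike in each block is classical for Gaussian sequences [6, Chapter 8], as is the second-moment method for mixtures [7]. The use of diagonal Pauli matrices comes from [1]. The new contributions are the short derivation, the wider range in (a), the treatment of positivity, and the counterexamples.

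### Tools

We use Hoeffding's inequality [8] in the following form. For a unit vector $e$ and $x\ge0$,
$$P(\langle N-\beta,e\rangle\ge x)\le \exp(-nx^2/2).\tag{2}$$
For the second alternative in (P), and only there, we use its matrix version [9, Theorem 1.3]. If $Y_1,\dots,Y_k$ are independent Hermitian $d\times d$ matrices with $EY_i=0$ and $\|Y_i\|\le2$, then
$$P\Big(\sum_iY_i\text{ has an eigenvalue}\le-x\Big)\le d\exp\Big(-\frac{x^2}{32k}\Big).\tag{3}$$

Sections 2 and 3 contain the whole proof of the theorem.

## 2. The upper bounds

Put $u=2\lambda$, so that $t=\hbar u$. Define
$$M_j=\min(|\beta_j|,t),\qquad W_j=(|N_j-\beta_j|-u)_+,\qquad \kappa=\frac{t+u}{t-u}+1=\frac{2\hbar}{\hbar-1}.$$
We claim that both rules satisfy
$$|\hat\beta_j-\beta_j|\le\kappa\,(M_j+W_j).\tag{4}$$
If $M_j+W_j<t-u$, then $M_j=|\beta_j|$ and $|N_j|\le M_j+u+W_j<t$. So $\hat\beta_j=0$ and the error is $M_j$. Otherwise, since $|\hat\beta_j-N_j|\le t$, the error is at most $t+u+W_j\le\kappa(M_j+W_j)$. This proves (4).

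For $p=1,2$, sparsity gives $\sum_jM_j^p\le\pi t^{p-q}\le Kt^p$. By (2),
$$P(W_j>x)\le2e^{-n(u+x)^2/2}\le2d^{-2}e^{-2xL/\lambda}\qquad(x\ge0).$$
Integrating gives $EW_j^p\le d^{-2}(\lambda/L)^p$ for $p=1,2$. The $W_j$ are independent and there are fewer than $d^2$ of them, so
$$E|W|_1^2\le\sum_jEW_j^2+\Big(\sum_jEW_j\Big)^2\le\frac{2\lambda^2}{L^2}.$$
By (4), $|\hat\beta-\beta|_p\le\kappa(K^{1/p}t+|W|_1)$. Therefore
$$E|\hat\beta-\beta|_p^2\le\kappa^2\lambda^2\big(8\hbar^2K^{2/p}+4L^{-2}\big),\qquad p=1,2.$$
Together with (1), this proves (a). ∎

The last display holds for every $K$. So the rates in (a) remain valid whenever $K$ is at least a constant multiple of $1/\log d$.

## 3. The lower bounds

### The prior

In case (b), use the $D=d$ diagonal Pauli matrices and put $g=1-2v$. In case (c), use all $D=d^2$ Pauli matrices and put $g=2-v$. Set
$$k=\lfloor K\rfloor,\qquad m=\Big\lfloor\frac{D-1}{k}\Big\rfloor,\qquad \delta^2=\min\Big(\frac g2,\frac1{400A}\Big),\qquad a=\delta\lambda,\qquad w=d^{\delta^2}.$$
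Condition (P) gives $\lambda^2\le A/\log2$, so $a\le1/2$.

Assume for now that $d\ge d_0(A,v)$ is large. Then $m\ge D/(2k)$, and
$$\frac{kw}{m}\le2A^2d^{-g/2}\le\frac14\ \text{ in case (b)},\qquad \frac wm\le2Ad^{-g/2}\le\frac14\ \text{ in case (c)}.\tag{5}$$

From the indices of the $D-1$ non-identity matrices, form disjoint blocks $G_1,\dots,G_k$ of size $m$. Choose $J_i\in G_i$ uniformly and independently, and let
$$\rho_J=\frac1d\Big(I+a\sum_{i=1}^ks_iB_{J_i}\Big),$$
where $s_1,\dots,s_k$ are fixed signs.

**Lemma.** The signs can be chosen, with all $s_i=1$ in case (b), so that $P(\rho_J\in\Theta)\ge3/4$.

*Proof.* The trace is one and $ka^q\le\pi$, so only positivity needs checking. If $K^2\lambda^2\le A$, then $ka\le1$ and every $\rho_J$ is a state.

Otherwise (P) gives $ka^2\le1/(400L)$. In case (c), temporarily take independent uniform signs. Put $X_i=s_iB_{J_i}$. Then $\sum_iEX_i\succeq-I$. Indeed, in case (c) the sum is zero. In case (b), the diagonal Pauli matrices sum to $\operatorname{diag}(d,0,\dots,0)\succeq0$ and the blocks omit at most $k$ of them, so $\sum_iEX_i\succeq-(k/m)I\succeq -I$.

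Hence, if $\rho_J$ is not a state, $\sum_i(X_i-EX_i)$ has an eigenvalue below $1-1/a\le-1/(2a)$. By (3), this has probability at most $d\exp(-1/(128ka^2))\le d^{-2}\le1/4$. In case (c), fix signs that do at least as well as the average. ∎

Given $J$, generate the data with mean $s_ia$ at coordinate $J_i$ and mean zero elsewhere. This makes sense whether or not $\rho_J$ is a state. Write $P,E$ for the joint law of $J$ and the data, and $P_0,E_0$ for the law of the data under $I/d\in\Theta$. For either loss, the maximum risk of an estimator $\check\rho$ over $\Theta$ is at least
$$E\big[\operatorname{loss}(\check\rho,\rho_J)\,1\{\rho_J\in\Theta\}\big].\tag{6}$$

For $j\in G_i$, let $\ell_j$ be the likelihood ratio of $N_j$ for mean $s_ia$ against mean zero. It equals $\prod(1+s_ia\xi)$, with the product taken over the $n$ signs $\xi$ averaged in $N_j$. So under $P_0$ the $\ell_j$ are independent, and
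$$E_0\ell_j=1,\qquad E_0\ell_j^2=(1+a^2)^n\le w.\tag{7}$$

### Proof of (b): the spikes cannot be detected

The likelihood ratio of the data under $P$ against $P_0$ is
$$\Lambda=\prod_{i=1}^k\Big(\frac1m\sum_{j\in G_i}\ell_j\Big).$$
By (7) and (5), $E_0\Lambda^2\le(1+w/m)^k\le2$.

Every diagonal Pauli matrix has first entry $1$, so $\|\rho_J-I/d\|\ge ka/d$. Let $S$ be the event $\|\check\rho-I/d\|\ge ka/(2d)$.

If $P_0(S)\ge1/8$, the risk at $I/d$ is at least $k^2a^2/(32d^2)$.

Otherwise, Cauchy–Schwarz gives $P(S)=E_0[\Lambda1_S]\le1/2$. Then, with probability at least $1/4$, the event $S$ fails and $\rho_J\in\Theta$. When this happens, $\|\check\rho-\rho_J\|\ge ka/(2d)$, so (6) is at least $k^2a^2/(16d^2)$.

In both cases the maximum risk is at least $k^2a^2/(32d^2)\ge\delta^2r_{\rm op}/128$.

### Proof of (c): the spikes cannot be located

Let $\hat J\in G_1\times\dots\times G_k$ minimize $\|\check\rho-\rho_{\hat J}\|_F$. The triangle inequality and (1) give
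$$\|\check\rho-\rho_J\|_F^2\ge\frac14\|\rho_{\hat J}-\rho_J\|_F^2=\frac{a^2}{2d}\sum_{i=1}^k1\{\hat J_i\ne J_i\}.$$
Fix $i$ and condition on the data outside $G_i$. These are independent of $J_i$ and the data inside $G_i$ taken together. By (7) and (5), the conditional probability that $\hat J_i=J_i$ is
$$\frac1m\sum_{j\in G_i}E_0\big[\ell_j1\{\hat J_i=j\}\big]\le\frac1mE_0\max_{j\in G_i}\ell_j\le\frac1m\Big(\sum_{j\in G_i}E_0\ell_j^2\Big)^{1/2}\le\sqrt{\frac wm}\le\frac12,$$
where $E_0$ integrates over the data inside $G_i$. Hence $P(\hat J_i\ne J_i,\ \rho_J\in\Theta)\ge1/4$ for each $i$. By (6), the maximum risk is at least $ka^2/(8d)\ge\delta^2r_F/16$.

### Bounded dimension

If $d<d_0$, run the proof of (b) with $k=m=1$, decreasing $\delta$ so that $d_0^{\delta^2}\le2$. Then $\rho_J\in\Theta$ and $E_0\Lambda^2\le w\le2$, so $R_F\ge R_{\rm op}\ge a^2/(32d^2)$. Since $d$ and $K$ are bounded in terms of $A$ and $v$, this is at least a constant multiple of both rates. The theorem is proved. ∎

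## Appendix. Condition (P) cannot be dropped

This appendix is not used in the proof above. It shows that, when $K\lambda^2$ is large, positivity makes estimation easier than the printed lower bounds allow.

**Proposition.** Suppose that $\eta:=\big(\log(2+\pi)/(K\lambda^2)\big)^{1/3}\le1$. Then, for an absolute constant $C$,
$$R_F\le C\eta\,r_F,\qquad R_{\rm op}\le C\eta^{1-q}\,r_{\rm op}.$$

For example, take $q=0$, $\pi=\log d$ and $n=\lceil(\log d)^{3/2}\rceil$, and let $d\to\infty$. All the hypotheses of Theorems 1–3 of [1] hold. But $K\lambda^2\sim\sqrt{\log d}$, so $\eta\to0$ and both printed lower bounds fail.

More generally, assume the size conditions in (b) and (c), and $\pi\le d^2$. The lower bounds hold when $K\lambda^2=O(1/\log d)$, and they fail when $K\lambda^2/\log d\to\infty$. So (P) is sharp up to a factor of order $\log^2d$. I do not determine the exact transition within this window.

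*Proof.* Put $\varepsilon=\eta\lambda$ and $V=\eta K\lambda^2=\eta^{-2}\log(2+\pi)$. Note that $V\ge\log2$.

*Step 1: a small net.* We use the matrix multiplicative weights argument, as in [10, 11]. Fix $\rho\in\Theta$. For Hermitian $H$, let
$$\sigma_H=\frac{e^H}{\operatorname{tr}e^H},\qquad\Phi(H)=\log\frac{\operatorname{tr}e^H}{d}-\operatorname{tr}(\rho H).$$
Since $|\beta_j|\le|\beta_j|^q$, we have $\|\rho\|\le(1+\pi)/d$. Jensen's inequality gives
$$e^{\operatorname{tr}(\rho H)}\le\operatorname{tr}(\rho e^H)\le(1+\pi)\,d^{-1}\operatorname{tr}e^H.$$
Thus $\Phi\ge-\log(1+\pi)$, while $\Phi(0)=0$.

Start at $H=0$. As long as some $B=\pm B_j$ has $\operatorname{tr}((\rho-\sigma_H)B)>\varepsilon$, replace $H$ by $H+\varepsilon B$. We use the Golden–Thompson inequality, $\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$ for Hermitian $X,Y$. We also use Hoeffding's lemma, $\log Ee^{\varepsilon\xi}\le\varepsilon E\xi+\varepsilon^2/2$ for a random sign $\xi$. Together they give
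$$\Phi(H+\varepsilon B)-\Phi(H)\le\log\operatorname{tr}(\sigma_He^{\varepsilon B})-\varepsilon\operatorname{tr}(\rho B)\le-\varepsilon^2/2.$$
So the process stops within $T=2\varepsilon^{-2}\log(1+\pi)$ steps. At that point every Pauli coefficient of $\sigma_H$ is within $\varepsilon$ of the corresponding $\beta_j$.

Soft-threshold these coefficients at $\varepsilon$. The resulting vector $\gamma$ satisfies $|\gamma_j|\le|\beta_j|$ and $|\gamma_j-\beta_j|\le\min(|\beta_j|,2\varepsilon)$. Hence
$$\sum_j|\gamma_j|^q\le\pi,\qquad|\gamma-\beta|_2^2\le\pi(2\varepsilon)^{2-q}\le4V.$$
Let $\mathcal C$ be the set of vectors obtained as $\rho$ ranges over $\Theta$. Each is determined by a list of at most $T$ signed Pauli matrices, so
$$\log|\mathcal C|\le T\log(2d^2)\le3TL\le6nV.$$

*Step 2: least squares.* Let $\hat\gamma$ be a point of $\mathcal C$ nearest to $N$. Consider $\gamma'\in\mathcal C$ with $y:=|\gamma'-\gamma|_2\ge8\sqrt V$. It can be selected only if
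$$\langle N-\beta,\gamma'-\gamma\rangle\ge y^2/2-y|\gamma-\beta|_2\ge y^2/4.$$
By (2), this has probability at most $e^{-ny^2/32}$. A union bound gives
$$P(|\hat\gamma-\gamma|_2^2>z)\le e^{6nV-nz/32}\qquad(z\ge192V).$$
Integrating, $E|\hat\gamma-\gamma|_2^2\le192V+32/n$. Hence $E|\hat\gamma-\beta|_2^2\le CV$. By (1), this is the Frobenius bound.

*Step 3: the spectral norm.* The vector $x=\hat\gamma-\beta$ satisfies $\sum_j|x_j|^q\le2\pi$. Splitting its coordinates at size $\varepsilon$ gives
$$|x|_1\le2\pi\varepsilon^{1-q}+(2\pi\varepsilon^{-q})^{1/2}|x|_2 .$$
So $E|x|_1^2\le C(\eta^{2-2q}+\eta^{1-q})K^2\lambda^2$, and (1) gives the spectral bound. ∎
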